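\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Translating solutions of the $H^\alpha$-flow]{A Bernstein theorem for translating solutions of the flow by powers of the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study entire graphs in $\mathbb{R}^3$ which translate vertically under the flow with normal velocity $H^\alpha$. For $\alpha > \frac{1}{2}$, we prove that every such graph is strictly convex and rotationally symmetric. No convexity or growth assumption is made, and the range of exponents is optimal. The case $\alpha=1$ is due to Wang and to Spruck and Xiao.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we classify the entire graphs in $\mathbb{R}^3$ which translate vertically under the flow by a power of the mean curvature (cf. \cite{Schulze}). Let $\alpha>0$. The graph of a smooth function $u$ moves upward with unit speed under the flow with normal velocity $H^\alpha$ if and only if
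\begin{equation}
\label{pde}
\text{\rm div} \Big ( \frac{Du}{\sqrt{1+|Du|^2}} \Big ) = (1+|Du|^2)^{-\frac{1}{2\alpha}}.
\end{equation}
A solution of (\ref{pde}) is called entire if it is defined on all of $\mathbb{R}^2$.

\begin{theorem}
\label{convexity}
Let $\alpha > \frac{1}{2}$, and let $u$ be an entire solution of (\ref{pde}). Then the Hessian of $u$ is positive definite at every point.
\end{theorem}

For $\alpha=1$, convexity was conjectured by Wang \cite{Wang} and proved by Spruck and Xiao \cite{Spruck-Xiao}. Their proof applies the maximum principle to a ratio of principal curvatures. If $\alpha \neq 1$, the equation for this ratio contains additional terms, and we follow a different route, which also gives a new proof for $\alpha=1$. We compare $u$ with the one-dimensional solutions that are tangent to it at a given point, and count nodal domains. Arguments of this kind go back to Rad\'o. They were used to prove convexity of capillary surfaces by Chen and Huang \cite{Chen-Huang}, and they play an important role in the study of translators for mean curvature flow (see \cite{HIMW}, \cite{HMW}). The main difficulty in our setting is that nothing is known about $u$ at infinity.

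Theorem \ref{convexity} leads to a complete classification.

\begin{theorem}
\label{symmetry}
Let $\alpha > \frac{1}{2}$. Then every entire solution of (\ref{pde}) is rotationally symmetric about some point. In particular, the graphs of any two entire solutions differ by a translation of $\mathbb{R}^3$.
\end{theorem}

Both theorems fail for $\alpha \leq \frac{1}{2}$, since (\ref{pde}) then has an entire solution which depends on only one variable.

For convex solutions and $\alpha=1$, Theorem \ref{symmetry} is a result of Wang \cite{Wang}. S.~Chen \cite{Chen} showed that, for every $\alpha>\frac{1}{2}$, the blow-down of a convex entire solution is rotationally symmetric, and we will use his result. To our knowledge, the symmetry of the solution itself was open for $\alpha \neq 1$, even in the convex case. For speeds which are homogeneous of degree one, see \cite{CLV}. In the proof of Theorem \ref{symmetry}, we study the rotational derivative of $u$ by Fourier analysis on a shrinking cylinder. This idea is due to Brendle \cite{Brendle} in the setting of Ricci solitons, and was adapted to mean curvature flow by Haslhofer \cite{Haslhofer}.

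\section{Comparison with one-dimensional solutions}

\label{comparison}

Throughout, $u$ denotes an entire solution of (\ref{pde}), and $\beta = \frac{1}{\alpha} \in (0,2)$. We write $H[\psi] = \text{\rm div}(D\psi/\sqrt{1+|D\psi|^2})$ for the mean curvature of the graph of $\psi$. Solutions of (\ref{pde}) are real analytic. The difference of two solutions satisfies a linear elliptic equation
\begin{equation}
\label{linear}
a^{ij} \, D_i D_j f + b^i \, D_i f = 0
\end{equation}
with smooth coefficients. We will need the following classical fact.

\begin{proposition}
\label{nodal}
Let $f$ be a real analytic solution of (\ref{linear}) on a convex domain in $\mathbb{R}^2$, and suppose that $f$ vanishes to finite order $k \geq 2$ at the origin. Then exactly $k$ components of $\{f>0\}$ contain the origin in their closure, and each of them contains an open line segment with one endpoint at the origin. If $k=2$, then $D^2 f(0)$ has one positive and one negative eigenvalue, and the two unit eigenvectors for the positive eigenvalue point into different components.
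\end{proposition}

\textbf{Proof.}
After a linear change of coordinates, the leading term of the Taylor series of $f$ is a harmonic polynomial of degree $k$. Hence, the zero set divides a small neighborhood of the origin into $2k$ sectors, on which $f$ has alternating signs. Suppose that two positive sectors lie in the same component of $\{f>0\}$. We can then find a Jordan curve in $\{f>0\} \cup \{0\}$ which reaches the origin through one of these sectors and leaves through the other. This curve encloses points where $f<0$, which violates the maximum principle. \\

We next describe the one-dimensional solutions. For $s \in (0,1]$, we put
\[\lambda(s) = \int_s^1 \tau^{-\beta} \, d\tau.\]
The function $\lambda$ is decreasing, it is bounded if and only if $\beta<1$, and
\begin{equation}
\label{lambda}
s^{1-\beta} = 1 + (\beta-1) \, \lambda(s).
\end{equation}
Let $g$ be the maximal solution of
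\[g'' = (1+g'^2)^{\frac{3-\beta}{2}}, \qquad g(0) = g'(0) = 0.\]
Writing $g' = \tan \varphi$, we find $dx = \cos^{1-\beta} \varphi \, d\varphi$ and $dg = \sin \varphi \, \cos^{-\beta} \varphi \, d\varphi$. Thus, $g$ is an even convex function on $(-\omega,\omega)$, where
\[\omega = \int_0^{\frac{\pi}{2}} \cos^{1-\beta} \varphi \, d\varphi.\]
This number is finite since $\beta<2$. The function $g'$ maps $(-\omega,\omega)$ diffeomorphically onto $\mathbb{R}$, and
\begin{equation}
\label{height.of.g}
g = \lambda \big ( (1+g'^2)^{-\frac{1}{2}} \big ).
\end{equation}
If $b,x_0,c \in \mathbb{R}$ and $a = \sqrt{1+b^2}$, a direct calculation shows that
\[v(x,y) = h(x) + by, \qquad h(x) = a^{1+\beta} \, g \big ( a^{-\beta} \, (x-x_0) \big ) + c\]
solves (\ref{pde}) on the strip $I \times \mathbb{R}$, where $I = (x_0 - a^\beta \omega, x_0 + a^\beta \omega)$.

Let us normalize $u$ so that $u(0)=0$. Given a unit vector $e \in \mathbb{R}^2$, we use positively oriented orthonormal coordinates $(x,y)$ with $e = \frac{\partial}{\partial y}$. There is a unique choice of $b,x_0,c$ such that $v(0)=0$ and $Dv(0) = Du(0)$. We denote this solution by $v_e$ and its domain by $S_e$, and we define
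\[f_e = u - v_e: S_e \to \mathbb{R}.\]
Note that $f_{-e} = f_e$. The parameters depend continuously on $e$. Hence, as $e' \to e$, each compact subset of $S_e$ is eventually contained in $S_{e'}$, and $f_{e'} \to f_e$ smoothly on that subset. Since $|h'| \to \infty$ at the endpoints of $I$, the function $f_e$ is not constant. Therefore, it vanishes to finite order $k \geq 2$ at the origin.

We put $a_0 = \sqrt{1+|Du(0)|^2}$ and $d = 2 a_0^\beta \, \omega$. For every $e$, we have $|b| \leq a \leq a_0$, $c \leq 0$, and $I \subset (-d,d)$. The convexity of $v_e$ and the identity (\ref{height.of.g}) give
\begin{equation}
\label{bounds.for.v}
-a_0 \, (d+|y|) \leq v_e(x,y) \leq a_0^3 \, \lambda \big ( (1+h'(x)^2)^{-\frac{1}{2}} \big ) + a_0 \, |y|
\end{equation}
on $S_e$.

\begin{proposition}
\label{unbounded}
Every component of $\{f_e>0\}$ is unbounded.
\end{proposition}

\textbf{Proof.}
The function $f_e$ extends to a continuous function $\overline{S}_e \to [-\infty,\infty)$. Suppose that $E$ is a bounded component, and let $Y$ be a point where $f_e$ attains its maximum over $\overline{E}$. Then $f_e(Y)>0$, so $E$ contains all points of $S_e$ near $Y$. If $Y \in S_e$, the strong maximum principle and analyticity imply that $f_e$ is constant, which is false. If $Y \in \partial S_e$, then $f_e$ increases as we move from $Y$ into the strip in the $x$-direction, because $h$ is convex and $|h'| \to \infty$. This contradicts the choice of $Y$. \\

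\section{An estimate for the second fundamental form}

In this section, we assume that $1 \leq \beta < 2$. The results will not be needed for $\beta<1$. Let $\Sigma$ be the graph of $u$, let $\nu$ be its upward unit normal, and let
\[w = \langle \nu,e_3 \rangle = (1+|Du|^2)^{-\frac{1}{2}}.\]
Then $\Sigma$ is complete and $H = w^\beta$. The identity $\Delta \nu = -\nabla H - |A|^2 \, \nu$ gives
\begin{equation}
\label{pde.for.w}
\Delta w + \beta \, w^{\beta-1} \, \langle e_3,\nabla w \rangle + |A|^2 \, w = 0.
\end{equation}
We denote by $B(p,R)$ the intrinsic ball in $\Sigma$. In this section, $C$ and $c$ are positive constants which depend only on $\beta$.

\begin{proposition}
\label{curvature}
If $w^{\beta-1} \leq \frac{1}{R}$ on $B(p,R)$, then $|A(p)| \leq \frac{C}{R}$.
\end{proposition}

\textbf{Proof.}
On $B(p,R)$, we have $H \leq \frac{1}{R}$ and $|\nabla H| \leq \frac{2}{R} \, |A|$. Suppose that there is a sequence of such balls with $R_j \, |A(p_j)| \to \infty$. Let $q_j$ be a maximum point of $(R_j - \text{\rm dist}(p_j,\cdot)) \, |A|$, and dilate about $q_j$ by the factor $|A(q_j)|$. The dilated surfaces satisfy $|A|=1$ at the base point, and $|A| \leq 2$ on balls whose radii tend to infinity. On these balls, $H$ and $\nabla H$ tend to zero uniformly. By Schauder estimates, a subsequence converges locally in $C^2$ to a complete, nonflat, immersed minimal surface whose Gauss image lies in a closed hemisphere. No such surface exists, by a theorem of Osserman \cite{Osserman}. \\

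\begin{corollary}
\label{rough.gradient}
We have $|\nabla w| \leq C \, w$ on $\Sigma$.
\end{corollary}

\textbf{Proof.}
Proposition \ref{curvature} with $R=1$ shows that $|A| \leq C$. Thus, $\Sigma$ is covered by graphical charts of uniform size, and the lower order coefficients in (\ref{pde.for.w}) are bounded. It remains to apply the Harnack inequality and the interior gradient estimate to the positive function $w$. \\

For $\beta>1$, we need a Harnack inequality on large balls with a nearly optimal constant.

\begin{proposition}
\label{harnack}
Let $1<\beta<2$ and $K>1$. There exists a number $\delta = \delta(\beta,K)>0$ with the following property. If $R \geq 1$ and
\[(R - \text{\rm dist}(p,\cdot)) \, w^{\beta-1} \leq \delta\]
on $B(p,R)$, then $|\nabla w(p)| \leq \frac{3}{R} \, w(p)$, and $w \leq 2K \, w(p)$ on the closure of $B(p,(1-\frac{1}{K}) R)$.
\end{proposition}

\textbf{Proof.}
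Consider a sequence of counterexamples with $\delta_j \to 0$, and rescale the balls to have radius $1$. On each smaller concentric ball, the functions $R_j \, w^{\beta-1}$ tend to zero uniformly. Since $R_j \geq 1$ and $\beta>1$, so do the functions $w$. By Proposition \ref{curvature}, the rescaled surfaces have locally bounded curvature. As in the proof of that proposition, a subsequence converges locally in $C^2$ to a minimal surface. The limit has $w=0$. Hence, the tangent vector $e_3$ lies in the kernel of its second fundamental form, and the limit is a flat unit disk.

After rescaling, the lower order coefficients in (\ref{pde.for.w}) tend to zero locally uniformly. Therefore, a subsequence of the functions $w/w(p_j)$ converges locally in $C^1$ to a positive harmonic function on the unit disk, with value $1$ at the center. The gradient of such a function at the center has norm at most $2$, and its values on the closed disk of radius $1-\frac{1}{K}$ are at most $2K-1$. This is a contradiction. \\

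\begin{proposition}
\label{gradient}
We have $|\nabla w| \leq C \, w^\beta$ on $\Sigma$.
\end{proposition}

\textbf{Proof.}
In view of Corollary \ref{rough.gradient}, we may assume that $\beta>1$. Since $\beta<2$, we can fix $K>1$ such that $(2K)^{\beta-1} \leq K$. Let $\delta$ be the constant in Proposition \ref{harnack}. Given $p \in \Sigma$, we choose $R>0$ so that the function $D = R - \text{\rm dist}(p,\cdot)$ satisfies
\[\max_{B(p,R)} D \, w^{\beta-1} = \delta.\]
This is possible, since the left hand side depends continuously on $R$ and increases from $0$ to $\infty$. Let $q_0$ be a maximum point.

If $R<1$, then $w(q_0)^{\beta-1} \geq \delta$. Corollary \ref{rough.gradient} then gives $w(p) \geq c$, and hence $|\nabla w(p)| \leq C \, w(p)^\beta$.

Suppose now that $R \geq 1$. We join $q_0$ to $p$ by a minimizing geodesic. For each point $q$ with $D(q) \geq 1$, Proposition \ref{harnack} applies to the ball $B(q,D(q))$. Consequently, if $q,q'$ lie on the geodesic and $1 \leq D(q') \leq D(q) \leq K \, D(q')$, then
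\begin{equation}
\label{chain}
w(q')^{\beta-1} \leq (2K)^{\beta-1} \, w(q)^{\beta-1} \leq K \, w(q)^{\beta-1}.
\end{equation}
Let $q_1$ be the point on the geodesic with $D(q_1) = \max \{D(q_0),1\}$. Its distance from $q_0$ is at most $1$, so Corollary \ref{rough.gradient} gives $D(q_1) \, w(q_1)^{\beta-1} \geq c$. We choose further points on the geodesic with $D(q_{i+1}) = K \, D(q_i)$, and stop once $D(q_i) > \frac{R}{K}$. By (\ref{chain}), the numbers $D(q_i) \, w(q_i)^{\beta-1}$, $i \geq 1$, are nondecreasing. Applying (\ref{chain}) to the last point and to $p$, we obtain $R \, w(p)^{\beta-1} \geq c$. Proposition \ref{harnack} now yields
\[|\nabla w(p)| \leq \frac{3}{R} \, w(p) \leq C \, w(p)^\beta,\]
as claimed. \\

\begin{corollary}
\label{steep}
The function $\lambda(w)$ is Lipschitz continuous on $\Sigma$, with a constant $C_*$ that depends only on $\beta$. On the set $\{\lambda(w) \geq \ell\}$, we have $w = o(1)$ and $|A| = o(\ell^{-2})$, uniformly as $\ell \to \infty$.
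\end{corollary}

\textbf{Proof.}
The first statement holds since $|\nabla \lambda(w)| = w^{-\beta} \, |\nabla w|$. At a point where $w \leq \frac{1}{2}$, choose an orthonormal frame whose first vector is parallel to the tangential part of $e_3$. In this frame, $|A_{11}|$ and $|A_{12}|$ are at most $2 \, |\nabla w|$, and $A_{22} = H - A_{11}$. This gives $|A| \leq C \, w^\beta$.

Suppose that $\lambda(w) \geq \ell$. If $\beta=1$, then $w \leq e^{-\ell}$. If $\beta>1$, then (\ref{lambda}) gives $w^\beta \leq C \, \ell^{-\frac{\beta}{\beta-1}}$. Since $\frac{\beta}{\beta-1}>2$, the second statement is proved. \\

\section{An auxiliary inequality}

We return to the full range $0<\beta<2$. In this section, we show that a linear upper bound for $u$ along a long path in a strip forces $u$ to be very negative. The proof uses Scherk's surface as a barrier, as in \cite{Jenkins-Serrin}, and a second barrier with vertical edges, as in \cite{Finn}.

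\begin{proposition}
\label{valley}
Given $\Lambda>0$, there exists a number $\ell_0$ such that the following holds for every $\ell \geq \ell_0$ and all orthonormal coordinates $(x,y)$ centered at the origin. Suppose that $u \leq \Lambda \ell$ along a path in the rectangle $[-d,d] \times [0,\ell]$ which joins the bottom edge to the top edge. Then $u \leq -\Lambda \ell$ on $[-d,d] \times \{\frac{\ell}{4}\}$.
\end{proposition}

\textbf{Proof.}
We fix $m \geq 8 \, (2\Lambda+5)$ so large that $r := 4m^2 \omega > d$, and we define
\[G(x) = 4m^2 \, g \Big ( \frac{x}{4m^2} \Big )\]
for $|x|<r$. We assume that $\ell \geq 20r$, $\ell \geq 16m$, $\ell \geq G(d)$, and that $u \leq \Lambda \ell$ on the closed disk of radius $10r$ about the origin. The last condition holds for large $\ell$ because $u$ is entire.

We first prove that
\begin{equation}
\label{widening}
u \leq (\Lambda+4) \, \ell \quad \text{\rm on } [-r,r] \times [0,\tfrac{\ell}{2}].
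\end{equation}
Let $X$ be a point in this rectangle with $u(X) > \Lambda \ell$. Let $Q = [-10r,10r] \times [0,\ell]$, and let $E$ be the component of $Q \cap \{u>\Lambda \ell\}$ which contains $X$. The set $E$ is disjoint from the bottom edge of $Q$. It is also disjoint from the given path, so it cannot meet both of the lines $\{x=2r\}$ and $\{x=-2r\}$. After a reflection, we may assume that $E \subset \{x>-2r\}$.

Let $s$ denote the signed distance from the line through $(10r,0)$ and $(-2r,\ell)$, chosen to be positive at the origin. Let $t$ be the complementary orthonormal coordinate, normalized to vanish at the center of $Q$. On $Q$, we have $s \leq 20r \leq \ell$ and $|t| \leq \ell$. The set $E' = E \cap \{s>0\}$ does not meet $\partial Q$, so it is open in $\mathbb{R}^2$. At each point of $\partial E'$, we have $s=0$ or $u \leq \Lambda \ell$. On $Q \cap \{s>0\}$, we consider Scherk's solution of the minimal surface equation,
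\[\Phi = \Lambda \ell + \ell \, \log \frac{40r \, \cos(t/\ell)}{\ell \, \sin(s/\ell)}.\]
We have $\Phi \geq \Lambda \ell$, and $\Phi \to \infty$ as $s \to 0$. Since $H[u] > 0 = H[\Phi]$, the function $u-\Phi$ has no local maximum in $E'$. Hence, $u \leq \Phi$ on $E'$. At the point $X$, we have $s \geq 2r$, and therefore $\ell \, \sin(s/\ell) \geq r$. Thus, $u(X) \leq (\Lambda + \log 40) \, \ell$, which proves (\ref{widening}).

For the second barrier, we put
\[\psi(x,y) = G(x) + \frac{2m}{\ell} \, \Big ( y-\frac{\ell}{4} \Big )^2, \qquad U = \Big \{ |x|<r, \; \psi < \frac{m\ell}{8} \Big \}.\]
The set $U$ is contained in the rectangle in (\ref{widening}), and $|\psi_y| \leq m$ on $U$. Let $V = \sqrt{1+G'^2}$. Then $G'' = \frac{1}{4m^2} \, V^{3-\beta}$ and $G = 4m^2 \, \lambda(\frac{1}{V})$. Using (\ref{lambda}), we obtain
\[V^{\beta-1} \leq 1 + \frac{G}{4m^2} \leq 1 + \frac{\ell}{32m}\]
on $U$. It follows that
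\begin{align*}
(1+|D\psi|^2)^{\frac{3}{2}} \, H[\psi]
&= (1+\psi_y^2) \, G'' + \frac{4m}{\ell} \, V^2 \\
&\leq \Big ( \frac{1}{2} + \frac{4m}{\ell} + \frac{1}{8} \Big ) \, V^{3-\beta} \\
&< (1+|D\psi|^2)^{\frac{3-\beta}{2}}.
\end{align*}
In other words, $\psi$ is a strict supersolution of (\ref{pde}) on $U$.

The function $\psi$ extends continuously to $\overline{U}$. Let $Y$ be a maximum point of $u-\psi$ on $\overline{U}$. The preceding inequality shows that $Y \notin U$. If $\psi(Y) < \frac{m\ell}{8}$, then $Y$ lies on one of the lines $\{|x|=r\}$. This is impossible, since $|G'| \to \infty$ there, and so $u-\psi$ increases as we move from $Y$ into $U$ in the $x$-direction. Therefore, $\psi(Y) = \frac{m\ell}{8}$, and (\ref{widening}) gives
\[u \leq \psi + (\Lambda+4) \, \ell - \frac{m\ell}{8}\]
on $U$. On the segment $[-d,d] \times \{\frac{\ell}{4}\}$, we have $\psi \leq G(d) \leq \ell$. Hence, this segment lies in $U$, and $u \leq (\Lambda+5-\frac{m}{8}) \, \ell \leq -\Lambda \ell$ there. \\

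\section{Proof of Theorem \ref{convexity}}

We use the notation of Section \ref{comparison}. Let $\mathcal{E}_e$ denote the set of those components of $\{f_e>0\}$ which contain the origin in their closure. The key point is that two such components cannot extend far in the same direction.

\begin{proposition}
\label{one.component}
There exists a number $\ell>0$ such that, for every unit vector $e$, at most one element of $\mathcal{E}_e$ meets the line $\{y=2\ell\}$.
\end{proposition}

\textbf{Proof.}
Let $\ell$ be large, and suppose that two distinct components $E_1,E_2 \in \mathcal{E}_e$ meet the line $\{y=2\ell\}$. All constants and error terms below may depend on $u$, but are uniform in $e$. By Proposition \ref{nodal}, there are paths $\gamma_i \subset E_i \cup \{0\}$ from the origin to this line.

\textit{Step 1.} Suppose that $\beta \geq 1$, and put $C_1 = 1+2a_0 C_*$. We claim that
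\begin{equation}
\label{slope.bound}
\lambda \big ( (1+|Du|^2)^{-\frac{1}{2}} \big ) \leq C_1 \ell \quad \text{\rm on } [-d,d] \times [1,\ell].
\end{equation}
Assume that this fails at a point $X_1 = (x_1,y_1)$, and let $q \in \Sigma$ be the point above $X_1$. By Corollary \ref{steep}, we have $\lambda(w) \geq \ell$ on $B(q,2a_0\ell)$. Hence, $w = o(1)$ and $|A| = o(\ell^{-2})$ on this ball.

Let $\Pi$ be the plane through $q$ with unit normal $n = \frac{1}{a} \, (0,-b,1)$. On $B(q,2a_0\ell)$, we have
\[|\langle \nu,n \rangle| \leq \frac{|b|+w}{a} \leq \frac{|Du(0)|}{a_0} + o(1),\]
so the angle between $\Sigma$ and $\Pi$ is bounded away from zero. Therefore, the curve of intersection through $q$ has curvature $o(\ell^{-2})$ as long as it remains in the ball. Its projection to the $(x,y)$-plane is a level curve of $u-by$. Since the projection shortens lengths in $\Pi$ by a factor of at most $a_0$, we obtain a unit speed curve $\sigma: (-2\ell,2\ell) \to \mathbb{R}^2$ with $\sigma(0) = X_1$, along which $u-by$ is constant, and which satisfies
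\begin{equation}
\label{straight}
|\sigma'(s) - \sigma'(0)| = o(\ell^{-1}), \qquad |\sigma(s) - X_1 - s \, \sigma'(0)| = o(1).
\end{equation}

As $u$ is entire, $w$ has a positive lower bound over the disk of radius $11d+1$ about the origin. For large $\ell$, the curve $\sigma$ must therefore avoid this disk. Since $|X_1|<2\ell$, it follows from (\ref{straight}) that the tangent line of $\sigma$ at $X_1$ has distance at least $11d$ from the origin. Writing $\sigma'(0) = (\xi_1,\xi_2)$, we obtain $|x_1 \xi_2 - y_1 \xi_1| \geq 11d$, and hence $|\xi_1| \geq \frac{10d}{y_1}$. By (\ref{straight}), the first component of $\sigma'$ has absolute value at least $\frac{5d}{y_1}$ everywhere. Thus, the arc $\sigma([-\frac{2y_1}{5},\frac{2y_1}{5}])$ contains a graph $\Gamma$ over the interval $I$, and $0<y<2\ell$ on $\Gamma$.

The curve $\Gamma$ separates the origin from the line $\{y=2\ell\}$ within $S_e$. Consequently, it meets both $E_1$ and $E_2$. On the other hand, $f_e + h(x) = u-by$ is constant along $\Gamma$. Since $h$ is convex, the set $\Gamma \cap \{f_e>0\}$ is connected. This forces $E_1=E_2$, and (\ref{slope.bound}) is proved.

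\textit{Step 2.} We claim that there is a compact interval $J \subset I$ such that $v_e \leq C_2 \ell$ on the rectangle $J \times [1,\ell]$, and such that each of the sets $E_1$ and $E_2$ contains a path in this rectangle from the bottom edge to the top edge. Here, $C_2$ is independent of $\ell$ and $e$.

Let $\gamma_i'$ be a subpath of $\gamma_i$ which stays in $\{1 \leq y \leq \ell\}$ and joins the two boundary lines. If $\beta<1$, then $\lambda$ is bounded. By (\ref{bounds.for.v}), we may take any compact interval $J \subset I$ which contains the projections of $\gamma_1'$ and $\gamma_2'$. If $\beta \geq 1$, we put
\[J = \big \{ x \in I: \lambda \big ( (1+h'(x)^2)^{-\frac{1}{2}} \big ) \leq C_1 \ell \big \}.\]
This is a compact interval containing the minimum point of $h$, and the bound for $v_e$ follows from (\ref{bounds.for.v}). By (\ref{slope.bound}), we have $|h'| > |Du|$ on $(I \setminus J) \times [1,\ell]$. Hence, $f_e$ increases as we move towards $J \times [1,\ell]$ in the $x$-direction. The image of $\gamma_i'$ under the nearest point projection onto $J \times [1,\ell]$ is therefore contained in $E_i$. This proves the claim.

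\textit{Step 3.} No path in $\{f_e>0\} \cap (J \times [1,\ell])$ can join the left edge of the rectangle to the right edge, since it would meet both $E_1$ and $E_2$. By planar duality, the compact set $\{f_e \leq 0\} \cap (J \times [1,\ell])$ has a component which meets the bottom edge and the top edge. On this component, $u \leq v_e \leq C_2 \ell$. A small neighborhood of it in the rectangle contains a path from the bottom edge to the top edge along which $u \leq C_2 \ell + 1$. We extend this path to the line $\{y=0\}$ by a segment of length $1$.

For large $\ell$, we can now apply Proposition \ref{valley} with $\Lambda = \max \{C_2+1,a_0\}$. We conclude that $u \leq -a_0 \ell$ on $[-d,d] \times \{\frac{\ell}{4}\}$. However, $\gamma_1$ meets this segment, and at a point of intersection (\ref{bounds.for.v}) gives
\[u > v_e \geq -a_0 \, \Big ( d+\frac{\ell}{4} \Big ).\]
For large $\ell$, these inequalities are incompatible. \\

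We now show that $D^2 u(0)$ is positive definite. Let $\ell$ be as in Proposition \ref{one.component}. By Proposition \ref{unbounded}, every element of $\mathcal{E}_e$ meets one of the lines $\{y = \pm 2\ell\}$. Proposition \ref{one.component}, applied to $e$ and to $-e$, shows that each of these lines meets at most one element. In view of Proposition \ref{nodal}, the function $f_e$ vanishes to order exactly two at the origin, and $\mathcal{E}_e$ has two elements. Each of them meets exactly one of the two lines. Let $E_e^+$ be the one which meets $\{y=2\ell\}$.

Let $\eta(e)$ be the unit eigenvector for the positive eigenvalue of $D^2 f_e(0)$ which points into $E_e^+$. Since $f_{-e} = f_e$ and $E_{-e}^+ \neq E_e^+$, we have
\begin{equation}
\label{odd}
\eta(-e) = -\eta(e).
\end{equation}
We claim that $\eta$ is continuous. Fix $e$. For $e'$ near $e$, let $\tilde{\eta}(e')$ be the unit eigenvector for the positive eigenvalue of $D^2 f_{e'}(0)$ which is close to $\eta(e)$. By Taylor's theorem, there is a number $t_0>0$ such that $f_{e'}(t \, \tilde{\eta}(e')) > 0$ for $0 < t \leq t_0$ and all $e'$ near $e$. Since $E_e^+$ is unbounded and does not meet $\{y=-2\ell\}$, it contains a path from $t_0 \, \eta(e)$ to a point with $y>2\ell$. If $e'$ is close enough to $e$, then $f_{e'}$ is positive on a fixed neighborhood of this path. Thus, $\tilde{\eta}(e')$ points into $E_{e'}^+$. This means that $\eta(e') = \tilde{\eta}(e')$, so $\eta$ is continuous.

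Suppose finally that $D^2 u(0)(\xi,\xi) \leq 0$ for some unit vector $\xi$. Since $v_e$ is convex, we have $D^2 f_e(0)(\xi,\xi) \leq 0$ for every $e$. Hence, $\eta(e)$ is never parallel to $\xi$, and $e \mapsto \det(\eta(e),\xi)$ is a continuous function on the unit circle without zeros. This contradicts (\ref{odd}). As the origin can be placed at any point of the plane, Theorem \ref{convexity} is proved.

\section{Proof of Theorem \ref{symmetry}}

\label{rotation}

By Theorem \ref{convexity}, the following result applies to every entire solution.

\begin{theorem}[S.~Chen \cite{Chen}]
\label{blow.down}
Let $\alpha>\frac{1}{2}$, and let $u$ be a convex entire solution of (\ref{pde}) on $\mathbb{R}^2$. As $R \to \infty$, the functions $U_R(X) = R^{-1-\alpha} \, u(RX)$ converge locally uniformly to $\frac{1}{1+\alpha} \, |X|^{1+\alpha}$.
\end{theorem}

In particular, $u$ attains its minimum. After a translation, we may assume that $u(0)=0$ and $Du(0)=0$. Since the functions $U_R$ are convex and their limit is of class $C^1$, the convergence takes place locally in $C^1$.

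Let $(r,\theta)$ denote polar coordinates, and let $f = \frac{\partial u}{\partial \theta}$. By the rotational invariance of (\ref{pde}), the function $f$ solves an equation of the form (\ref{linear}) on $\mathbb{R}^2$.

\begin{proposition}
\label{two.zeros}
Suppose that $f$ does not vanish identically. Then there is a number $s>0$ such that $f$ has exactly two zeros on the curve $\{u=s\}$, and changes sign at both of them.
\end{proposition}

\textbf{Proof.}
Let $N(R) = \max_{|X| \leq R} |f|$. This number is positive, and the maximum is attained on the circle $\{|X|=R\}$. The $C^1$-convergence of $U_R$ gives $R^{-1-\alpha} \, N(R) \to 0$. Let $R_j$ be a maximum point of $R^{-1-\alpha} \, N(R)$ on $[j,\infty)$. Then the functions $F_j(X) = f(R_j X)/N(R_j)$ satisfy
\begin{equation}
\label{growth}
|F_j(X)| \leq \max \{1,|X|\}^{1+\alpha}, \qquad \max_{|X|=1} |F_j| = 1.
\end{equation}

We put $U_j = U_{R_j}$ and $\varepsilon_j = R_j^{-\alpha}$. For each $\tau>0$, the surface
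\[\{(X,z) \in \mathbb{R}^2 \times \mathbb{R}: U_j(X) = \tau + \varepsilon_j z\}\]
is a translate of $R_j^{-1} \, \Sigma$. Away from its tip, it can be written in the form $r = \rho_j(\theta,z,\tau)$. By the implicit function theorem, the functions $\rho_j$ converge locally in $C^1$ on $S^1 \times \mathbb{R} \times (0,\infty)$ to
\[\bar{\rho}(\tau) = ((1+\alpha) \, \tau)^{\frac{1}{1+\alpha}}.\]
By (\ref{pde}), the mean curvature of these surfaces is $H_j = (\varepsilon_j^2 + |DU_j|^2)^{-\frac{1}{2\alpha}}$, and this converges locally uniformly to $\frac{1}{\bar{\rho}}$. Convexity gives $|A| \leq H_j$. Hence, the second derivatives of $\rho_j$ with respect to $(\theta,z)$ are locally bounded. Since the first derivatives with respect to $(\theta,z)$ tend to zero, the second derivatives tend to zero in the weak-$*$ sense.

Let $Z_j = (1 + \rho_j^{-2} \, (\partial_\theta \rho_j)^2 + (\partial_z \rho_j)^2)^{\frac{1}{2}}$. The vertical component of the upward unit normal is $Z_j^{-1} \, \partial_z \rho_j$, and by (\ref{pde}) it equals $\varepsilon_j \, H_j^\alpha$. Since $\partial_z \rho_j = \varepsilon_j \, \partial_\tau \rho_j$, we obtain
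\begin{equation}
\label{flow}
\partial_\tau \rho_j = Z_j \, H_j^\alpha.
\end{equation}
Omitting the index $j$, we also have
\[Z^3 \, H = \frac{1}{\rho} \, \Big ( 1 + \frac{2\rho_\theta^2}{\rho^2} + \rho_z^2 \Big ) - (1+\rho_z^2) \, \frac{\rho_{\theta\theta}}{\rho^2} + \frac{2 \rho_\theta \rho_z \rho_{\theta z}}{\rho^2} - \Big ( 1 + \frac{\rho_\theta^2}{\rho^2} \Big ) \, \rho_{zz}.\]

We now define
\[\varphi_j = \frac{R_j^{1+\alpha}}{N(R_j)} \, \partial_\theta \rho_j = -\frac{F_j}{\partial_r U_j},\]
where the right hand side is evaluated at the point with polar coordinates $(\rho_j,\theta)$. By (\ref{growth}), the functions $\varphi_j$ are locally uniformly bounded. Differentiating (\ref{flow}) with respect to $\theta$ gives a linear equation
\[-\partial_\tau \varphi_j = a_j^{kl} \, \partial_k \partial_l \varphi_j + b_j^k \, \partial_k \varphi_j + c_j \, \varphi_j,\]
where $k,l \in \{\theta,z\}$. The formulas for $Z$ and $H$ show that
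\[(a_j^{kl}) \to \alpha \, \bar{\rho}^{1-\alpha} \, \text{\rm diag}(\bar{\rho}^{-2},1), \qquad b_j^k \to 0\]
locally uniformly. They also show that $c_j$ is locally bounded and converges to $\alpha \, \bar{\rho}^{-1-\alpha}$ in the weak-$*$ sense. Thus, the equation is locally uniformly parabolic with respect to the time variable $-\tau$, and the interior $W^{2,1}_p$-estimates hold uniformly in $j$ for every $p \in (1,\infty)$. After passing to a subsequence, $\varphi_j$ and $\partial_\theta \varphi_j$ converge locally uniformly to $\varphi$ and $\partial_\theta \varphi$, where $\varphi$ solves the limiting equation.

Since $\varphi_j(\theta,z,\tau) = \varphi_j(\theta,0,\tau+\varepsilon_j z)$, the function $\varphi$ does not depend on $z$. Therefore,
\[-\partial_\tau \varphi = \alpha \, \bar{\rho}^{-1-\alpha} \, (\varphi_{\theta\theta} + \varphi).\]
The second condition in (\ref{growth}) gives $\max_\theta |\varphi(\theta,\frac{1}{1+\alpha})| = 1$, and the first gives $|\varphi| \leq \bar{\rho}$ whenever $\bar{\rho} \geq 1$. As $\bar{\rho}' = \bar{\rho}^{-\alpha}$, the $k$-th Fourier coefficient of $\varphi$ is a constant multiple of $\bar{\rho}^{\alpha(k^2-1)}$. For $|k| \geq 2$, the exponent is at least $3\alpha>1$, so these coefficients vanish. The coefficient with $k=0$ vanishes as well, since $\varphi_j$ is a derivative with respect to $\theta$. We conclude that
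\[\varphi = \cos(\theta-\theta_0)\]
for some $\theta_0$. Hence, for large $j$, the function $\varphi_j(\cdot,0,1)$ has exactly two zeros, and both are simple. The proposition holds with $s = R_j^{1+\alpha}$. \\

We can now complete the proof of Theorem \ref{symmetry}. Suppose that $f$ does not vanish identically. Since $Du(0)=0$, the function $f$ vanishes to order at least two at the origin. By Proposition \ref{nodal}, at least two components of $\{f>0\}$ contain the origin in their closure. They are unbounded by the maximum principle, so both meet the closed curve $\{u=s\}$ in Proposition \ref{two.zeros}. But the part of this curve on which $f>0$ is connected. This contradiction shows that $u$ is rotationally symmetric.

Finally, the difference of two solutions which are rotationally symmetric about the origin is constant on the boundary of each disk centered at the origin. By the maximum principle, it is constant on $\mathbb{R}^2$.

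\section{Concluding remarks}

1. If $\alpha \leq \frac{1}{2}$, then $\beta \geq 2$ and $\omega = \infty$. In this case, $u(x,y) = g(x)$ is an entire solution of (\ref{pde}) which is neither strictly convex nor rotationally symmetric. We do not know whether entire solutions are weakly convex in this range.

2. Apart from convexity and the conclusion of Theorem \ref{blow.down}, the argument in Section \ref{rotation} uses only the inequality $3\alpha>1$. Hence, for $\frac{1}{3} < \alpha \leq \frac{1}{2}$, a convex entire solution is rotationally symmetric provided that its blow-down is $\frac{1}{1+\alpha} \, |X|^{1+\alpha}$.

3. Theorem \ref{symmetry} does not extend to higher dimensions. For $\alpha=1$ and $n \geq 3$, Wang \cite{Wang} has constructed convex entire solutions on $\mathbb{R}^n$ which are not rotationally symmetric.

\begin{thebibliography}{99}

\bibitem{Brendle}
S.~Brendle, \textit{Rotational symmetry of self-similar solutions to the Ricci flow,} Invent. Math. 194, 731--764 (2013)

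\bibitem{Chen-Huang}
J.-T.~Chen and W.-H.~Huang, \textit{Convexity of capillary surfaces in the outer space,} Invent. Math. 67, 253--259 (1982)

\bibitem{Chen}
S.~Chen, \textit{Convex solutions to the power-of-mean curvature flow,} Pacific J. Math. 276, 117--141 (2015)

\bibitem{CLV}
A.~Cogo, S.~Lynch, and O.~Vi\v{c}\'anek Mart\'inez, \textit{Rotational symmetry of ancient solutions to fully nonlinear curvature flows,} preprint (2023)

\bibitem{Finn}
R.~Finn, \textit{Remarks relevant to minimal surfaces, and to surfaces of prescribed mean curvature,} J. Analyse Math. 14, 139--160 (1965)

\bibitem{Haslhofer}
R.~Haslhofer, \textit{Uniqueness of the bowl soliton,} Geom. Topol. 19, 2393--2406 (2015)

\bibitem{HIMW}
D.~Hoffman, T.~Ilmanen, F.~Mart\'in, and B.~White, \textit{Graphical translators for mean curvature flow,} Calc. Var. Partial Differential Equations 58, article 117 (2019)

\bibitem{HMW}
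D.~Hoffman, F.~Mart\'in, and B.~White, \textit{Morse-Rad\'o theory for minimal surfaces,} J. London Math. Soc. 108, 1669--1700 (2023)

\bibitem{Jenkins-Serrin}
H.~Jenkins and J.~Serrin, \textit{Variational problems of minimal surface type II. Boundary value problems for the minimal surface equation,} Arch. Rational Mech. Anal. 21, 321--342 (1966)

\bibitem{Osserman}
R.~Osserman, \textit{Proof of a conjecture of Nirenberg,} Comm. Pure Appl. Math. 12, 229--232 (1959)

\bibitem{Schulze}
F.~Schulze, \textit{Evolution of convex hypersurfaces by powers of the mean curvature,} Math. Z. 251, 721--733 (2005)

\bibitem{Spruck-Xiao}
J.~Spruck and L.~Xiao, \textit{Complete translating solitons to the mean curvature flow in $\mathbb{R}^3$ with nonnegative mean curvature,} Amer. J. Math. 142, 993--1015 (2020)

\bibitem{Wang}
X.-J.~Wang, \textit{Convex solutions to the mean curvature flow,} Ann. of Math. 173, 1185--1239 (2011)

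\end{thebibliography}

\end{document}
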